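\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,mathptmx}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\counterwithin{algorithm}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\setm}{\smallsetminus}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\elemx}{\textsc{elemx}}
\newcommand{\urs}{\textsc{ur}^{\subset}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\bits}{bits}
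\DeclareMathOperator{\LQ}{LQ}
\DeclareMathOperator{\poly}{poly}

\title{Element Extraction in Any Number of Rounds:\\ The Cost of Linear Queries and the Power of Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{element-extraction} problem, an algorithm must name a member of an unknown nonempty set $Z\subseteq[n]$, which it can inspect only through linear measurements. With $k$ rounds of adaptivity, $O(kn^{1/k})$ deterministic queries suffice. For polynomially bounded integer coefficients, Chakrabarti and Stoeckl showed that this is nearly optimal when $k\le 2$. They conjectured an $\tOmega(n^{1/k})$ lower bound for every $k$. They further conjectured the same bound for the communication problem $\urs$, in which two players holding sets $Y\subsetneq X$ must find an element of $X\setm Y$.

We prove the first conjecture and refute the second. For every $k\le\log n$, a deterministic $k$-round algorithm needs $\tOmega(kn^{1/k})$ queries. The proof works for measurements in any abelian group. For queries modulo $q$, it reduces the loss in terms of $q$ from polynomial to logarithmic. On the other hand, $\urs$ has a deterministic $k$-round protocol using $O(kn^{1/(2k-1)}\log^2 n)$ bits. The main tool for the lower bound is a lemma that produces many disjoint sets having equal measurements and an exactly prescribed cardinality.
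\end{abstract}

\section{Introduction}\label{sec:intro}

Many search problems have cheap algorithms that use either randomness or adaptivity, and become expensive when both are withheld. It is then natural to ask how the deterministic cost falls as adaptivity is restored, one round at a time. Chakrabarti and Stoeckl~\cite{CS21} studied this question for \textsc{element-extraction}. In this problem, written $\elemx_n$, the input is a nonempty set $Z\subseteq[n]:=\{1,\ldots,n\}$, and any $i\in Z$ is a correct output.

Access to $Z$ is through a \emph{linear query protocol} over a domain $D$, or $D$-LQP. A query specifies coefficients $a_1,\ldots,a_n\in D$ and is answered with $\sum_{i\in Z}a_i$. The domains of interest are $\ZZ_q$, the integers modulo $q$, and $\ZZ_{[-B,B]}$, the integers of absolute value at most $B$. A \emph{$k$-round} LQP submits $k$ batches of queries, each chosen after seeing the answers to the earlier batches. Its cost is the worst-case total number of queries.

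A randomized LQP can solve $\elemx_n$ in one round at polylogarithmic cost, by $\ell_0$-sampling~\cite{JST11}. Over the integers, a deterministic one can repeatedly cut an interval known to meet $Z$ into $\lceil n^{1/k}\rceil$ pieces, for a total cost of at most $k(\lceil n^{1/k}\rceil-1)$. The same algorithm works over $\ZZ_q$ for $\elemx^{(q)}_n$, the variant with the promise $|Z|\not\equiv0\pmod q$.

Chakrabarti and Stoeckl proved that this algorithm is asymptotically optimal over $\ZZ_q$ for fixed $q$. Over $\ZZ_{[-B,B]}$ their method reached two rounds, giving a lower bound of $\Omega(\sqrt n/\log^{3/2}(nB))$~\cite[Theorem~1.6]{CS21}. They left two conjectures. The first is that $k$ rounds of integer queries require cost $\tOmega(n^{1/k})$, where the tilde hides polylogarithmic factors. The second~\cite[Conjecture~1.7]{CS21} concerns the communication problem $\urs_n$: Alice holds $X\subseteq[n]$, Bob holds $Y\subsetneq X$, and they seek an element of $X\setm Y$. By linearity, they can simulate any LQP on this difference. The conjecture says that they can do little better: every deterministic $k$-round protocol should need $\tOmega(n^{1/k})$ bits.

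This paper settles both conjectures. From here on, all protocols are deterministic, $n\ge2$, $\log$ has base $2$, and implied constants are absolute.

\subsection{Our Results and Techniques}\label{sec:results}

Our main result establishes the rounds-versus-queries tradeoff over the integers.

\begin{theorem}\label{thm:int}
Let $1\le k\le\log n$ and $B\ge1$. Every $k$-round $\ZZ_{[-B,B]}$-LQP for $\elemx_n$ has cost
\[
 \Omega\left(\frac{k\,n^{1/k}}{(\log n^{1/k})^{1-1/k}\,\log(nB)}\right).
\]
\end{theorem}

At $k=1$ and $k=2$ this recovers the bounds of~\cite{CS21}. For every $k\le\log n$ it is within a factor $O(\log n\log(nB))$ of the upper bound. The same proof applies to modular queries.

\begin{theorem}\label{thm:zq}
Let $1\le k\le\log n$ and $q\ge2$. Every $k$-round $\ZZ_q$-LQP for $\elemx^{(q)}_n$ has cost
\[
 \Omega\left(\frac{k\,n^{1/k}}{(\log n^{1/k})^{1-1/k}\,\log q}\right).
\]
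\end{theorem}

The earlier bound was $\Omega\big(k(n^{1/k}-1)/(q^{1+1/k}\ln^2q)\big)$~\cite[Theorem~1.4]{CS21}. For constant $q$, that bound remains better by up to a logarithmic factor. Theorem~\ref{thm:zq} is stronger once $q\ge\log n$, and it is tight up to polylogarithmic factors for all $q\le\poly(n)$.

Both theorems come from a lower bound for $\elemx_{n,s}$, the variant with the promise $|Z|=s$. This bound allows measurements in arbitrary abelian groups and counts the bits in the answers. We record one more consequence of it; the model is defined in Section~\ref{sec:defs}.

\begin{theorem}\label{thm:sparse}
There is a constant $C$ such that, whenever $s\ge C^k$ and $n/s\ge(C\log s^{1/k})^{2k}$, every $k$-round additive protocol for $\elemx_{n,s}$ has bit cost $\Omega(s^{1/k}\log(n/s))$.
\end{theorem}

Thus, for constant $k$, polynomially bounded coefficients, and $s\le n^{0.99}$, one needs $\Omega(s^{1/k})$ queries. Proposition~\ref{prop:sparse-ub} shows that $O(s^{1/k}\log n)$ suffice.

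Turning to communication, we find that the players can do polynomially better than simulating linear queries.

\begin{theorem}\label{thm:comm}
For every $k\ge2$, there is a $k$-round protocol for $\urs_n$ that uses $O(k\,n^{1/(2k-1)}\log^2n)$ bits.
\end{theorem}

For example, two rounds need only $\tO(n^{1/3})$ bits. Here the recipient of the last message produces the output, as in the simulation of a $k$-round LQP. If both players must know the output, one extra message suffices. The resulting $k$-round bound, $\tO(n^{1/(2k-3)})$, still refutes the conjecture for every constant $k\ge4$. We do not prove a matching lower bound: whether $1/(2k-1)$ is the right exponent for $k\ge2$ remains open.

The lower bounds use the round elimination strategy of~\cite{CS21}. One finds many disjoint blocks of indices that the first round measures identically, and restricts attention to unions of a fixed number of blocks. The first round is useless on such inputs, but afterwards the cardinality of the input is fixed. To repeat the step, one must assemble that exact cardinality from new blocks. The sunflower lemma does not control the size of the blocks it supplies, and this is why the earlier argument stops at two rounds.

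We gain that control in two steps. First, we show that a set family of density $2^{-c}$ has a well-spread link of uniformity $b$ for \emph{all but $c$ values of $b$}. Second, we use linearity to remove the exceptions. Any $b\ge2c+2$ is a sum of two unexceptional values, and equal-measurement blocks from two halves of the universe can be joined. The spread lemma then provides many disjoint blocks of size exactly $b$. We also allow several classes of blocks at once, which removes all divisibility conditions on $s$.

The communication protocol uses the fact that Bob sees his whole input. With $O(\log n)$ bits, he can name an ordering of the universe along which $Y$ is evenly distributed. Alice can then estimate the number of elements of $X\setm Y$ in \emph{every} prefix to within $O(\sqrt n)$. This lets her select a prefix containing at least one and at most $O(\sqrt n)$ of them. From there on, the cost depends on this number rather than on $n$, which roughly halves the exponent.

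\subsection{Related Work and Connections}\label{sec:related}

Assadi, Chakrabarty, and Khanna~\cite{ACK20} proved that some round must contain $n^{1/k}-1$ queries when the input is an arbitrary nonzero, nonnegative real vector. Their result does not apply to Boolean inputs, which a single query with large coefficients can recover. A bound of the same form for odd-weight inputs over $\ZZ_2$ also follows from work of Rossman~\cite{Ros19}, as noted in~\cite{KR26}.

The closest work since~\cite{CS21} is that of Karde\c{s} and Rossman~\cite{KR26}. They study $\elemx_{n,s}$ over $\ZZ_2$, with $s$ a fixed perfect $k$th power and $n\to\infty$. They deduce that linear protocols for the distance-$s$ Karchmer--Wigderson game need a message of $(s^{1/k}/k)\log n-O_s(1)$ bits, where $k$ counts the corresponding query rounds. Their round elimination already uses sunflowers with a prescribed kernel size, obtained from theorems of F\"uredi~\cite{Fur83} and Frankl and F\"uredi~\cite{FF85}. Those theorems have constants depending on the set size, whereas Theorem~\ref{thm:int} calls for $s$ nearly as large as $n$ when $k$ is constant. Theorem~\ref{thm:sparse} gives a bound of the same order as theirs, with a worse constant, uniformly in $s$ and over every group.

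Obtaining disjoint sets with equal sums from a sunflower is an idea of Erd\H{o}s and S\'ark\"ozy~\cite{ES92}. Passing to a densest link to obtain a spread family is standard; see Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ21} and Kupavskii and Zakharov~\cite{KZ22}. Forcing a sunflower with one given kernel size is the Duke--Erd\H{o}s problem~\cite{BBS21,KN24}. We avoid that problem by settling for most kernel sizes, which we count by a discrete form of the classical rising sun argument.

The randomized one-way complexity of $\urs$ was determined by Kapralov et al.~\cite{KNPWWY17} and applied to graph sketching by Nelson and Yu~\cite{NY19}. Our protocol draws on two familiar devices: replacing randomness by a short fixed list, as in Newman's theorem~\cite{New91}, and selective families~\cite{CMS01}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}\label{sec:defs}

A \emph{measurement} on a finite set $U$ is a map $\sigma(Z)=\sum_{i\in Z}a_i$, defined for $Z\subseteq U$, where the $a_i$ lie in some abelian group. Its \emph{width} is $\log|\{\sigma(Z):Z\subseteq U\}|$.

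\begin{definition}[Additive protocol]
A \emph{$k$-round additive protocol} $\Pi$ is a rooted tree of depth at most $k$. Each internal node carries a measurement on $[n]$ and has one child for each value of that measurement. Each leaf carries an output in $[n]$. An input $Z$ follows the path determined by its measurements and receives the output at the end of that path. The \emph{bit cost}, $\bits(\Pi)$, is the maximum, over $Z\subseteq[n]$, of the total width along this path.
\end{definition}

A batch of $d$ linear queries is a single measurement with values in $\ZZ^d$ or $\ZZ_q^d$. One query has at most $nB+1$ possible answers over $\ZZ_{[-B,B]}$, and at most $q$ over $\ZZ_q$. Hence a $k$-round LQP $\Pi$ is a $k$-round additive protocol with
\begin{equation}\label{eq:bits}
 \bits(\Pi)\le\cost(\Pi)\log(nB+1)\qquad\text{or}\qquad\bits(\Pi)\le\cost(\Pi)\log q,
\end{equation}
respectively. We write $\LQ^k_D(f)$ for the least cost of a $k$-round $D$-LQP solving $f$.

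\subsection{Tools from Combinatorics}\label{sec:comb}

The \emph{link} of a set $K$ in a set family $\cF$ is $\cF(K):=\{F\setm K:K\subseteq F\in\cF\}$. A nonempty family $\cF$ is \emph{$\kappa$-spread} if $|\cF(S)|\le\kappa^{-|S|}|\cF|$ for every set $S$.

We use the spread lemma of~\cite{ALWZ21,FKNP21}, which we quote through the following theorem. Call $\cF$ \emph{$p$-small} if there is a family $\cG$ with $\sum_{S\in\cG}p^{|S|}\le1/2$ such that every member of $\cF$ contains a member of $\cG$. Let $q(\cF)$ be the largest such $p$. Let $p_c(\cF)$ be the value of $p$ at which a random set, including each element independently with probability $p$, contains a member of $\cF$ with probability $1/2$.

\begin{theorem}[Park and Pham~{\cite[Theorem~1.1]{PP24}}]\label{thm:pp}
There is a constant $c_0\ge1$ such that every nonempty finite family $\cF$ of $b$-element sets, $b\ge2$, satisfies $p_c(\cF)\le c_0\,q(\cF)\log b$.
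\end{theorem}

The next consequence is well known (cf.~\cite{BCW21}).

\begin{lemma}\label{lem:spread}
A $\kappa$-spread family $\cF$ of $b$-element sets, $b\ge2$, has at least $\kappa/(4c_0\log b)$ pairwise disjoint members.
\end{lemma}
\begin{proof}
If every member of $\cF$ contains a member of $\cG$, then $1\le\sum_{S\in\cG}|\cF(S)|/|\cF|\le\sum_{S\in\cG}\kappa^{-|S|}$. Hence $q(\cF)\le1/\kappa$. Put $m=\lfloor\kappa/(c_0\log b)\rfloor$. If $m=0$, one member is enough. Otherwise, color the ground set uniformly at random with $m$ colors. Since $1/m\ge p_c(\cF)$, each color class contains a member of $\cF$ with probability at least $1/2$. Some coloring therefore yields at least $m/2\ge\kappa/(4c_0\log b)$ disjoint members.
\end{proof}

Throughout the rest of the paper, $C:=216\,c_0$.

\subsection{The Round Elimination Framework}\label{sec:framework}

We keep the protocol fixed and track a structured collection of inputs that it has not yet told apart.

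\begin{definition}[Template]
A \emph{template} $\cT$ is a nonempty finite list of \emph{classes} $(\cB_j,s_j)$. Each $\cB_j$ is a family of nonempty subsets of $[n]$, called \emph{blocks}, and $s_j$ is an integer with $1\le s_j\le|\cB_j|$. All blocks, within and across classes, are pairwise disjoint. An \emph{input of $\cT$} is a set formed by choosing exactly $s_j$ blocks from each $\cB_j$ and taking their union.

The template is \emph{$(\alpha,\rho)$-rich} if $s_j\ge\alpha$ and $|\cB_j|\ge\rho s_j$ for every $j$. A template $\cT'$ \emph{refines} $\cT$ if every input of $\cT'$ is an input of $\cT$.
\end{definition}

A measurement $\sigma$ on $[n]$ induces a measurement on any family $\cB$ of disjoint blocks, by sending a subfamily to the value of $\sigma$ on its union. The width does not increase. This is the lifting operation of~\cite{CS21}, and it lets us treat blocks as elements.

\section{Equal Measurements with a Prescribed Set Size}\label{sec:uniform}

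We begin with a statement about arbitrary dense families. Linearity plays no part in it.

\begin{lemma}\label{lem:most}
Let $|U|=m\ge t\ge1$, let $\lambda>0$, and let $\cF\subseteq\binom Ut$ satisfy $|\cF|\ge2^{-c}\binom mt$. For all but at most $c/\lambda$ values $b\in[t]$, there is a set $K$ of size $t-b$ whose link $\cF(K)$ is $m/(2^\lambda t)$-spread.
\end{lemma}
\begin{proof}
For $0\le b\le t$ and $K\in\binom U{t-b}$, define the density of the link by
\[
 \delta(K):=|\cF(K)|\Big/\binom{m-t+b}{b},\qquad\text{and put}\qquad\varphi(b):=\log\max_{|K|=t-b}\delta(K).
\]
Then $\varphi(0)=0$ and $\varphi(t)\ge-c$. For $b\ge1$, the number $\delta(K)$ is the average of $\delta(K\cup\{x\})$ over $x\in U\setm K$. Thus $\varphi$ is nonincreasing.

Call $b\in[t]$ \emph{bad} if $\varphi(b-j)-\varphi(b)>\lambda j$ for some $j\in[b]$. To count the bad values, take the largest one, $b$, with a witness $j$, and mark the integers $b-j+1,\ldots,b$. Repeat with the largest bad value that is at most $b-j$, until none remains. Every bad value gets marked, and the marked intervals are disjoint. Across each interval, $\varphi$ drops by more than $\lambda$ times the number of integers marked. The total drop of $\varphi$ is at most $c$, so at most $c/\lambda$ values are bad.

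Now suppose $b$ is not bad, and let $K$ attain the maximum defining $\varphi(b)$. For $S\subseteq U\setm K$ with $|S|=j\in[b]$, we have $\delta(K\cup S)\le2^{\varphi(b-j)}\le2^{\lambda j}\delta(K)$. Therefore
\[
 \frac{|\cF(K\cup S)|}{|\cF(K)|}
 \le2^{\lambda j}\,\frac{\binom{m-t+b-j}{b-j}}{\binom{m-t+b}{b}}
 =2^{\lambda j}\prod_{i=0}^{j-1}\frac{b-i}{m-t+b-i}
 \le\left(\frac{2^\lambda t}{m}\right)^{j}.
\]
No other nonempty set $S$ is contained in a member of $\cF(K)$.
\end{proof}

For the fibers of a measurement, we can get rid of the exceptional sizes.

\begin{lemma}[Prescribed size lemma]\label{lem:exact}
Let $g\ge1$ be an integer, let $\lambda>0$, and let $\sigma$ be a measurement of width at most $\lambda g$ on a set $U$ of size $m$. For \emph{every} integer $b$ with $4g\le b\le m/2$, there is an $m/(3\cdot2^\lambda b)$-spread family $\cH\subseteq\binom Ub$ on which $\sigma$ is constant.
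\end{lemma}
\begin{proof}
Split $U$ into parts $U_1,U_2$, each of size at least $\lfloor m/2\rfloor\ge\max\{b,m/3\}$. By the pigeonhole principle, $\sigma$ is constant on some $\cF_i\subseteq\binom{U_i}{b}$ of density at least $2^{-\lambda g}$. Apply Lemma~\ref{lem:most} to each $\cF_i$ with $t=b$. Each application has at most $g$ exceptional values.

There are $b-1>2g$ ways to write $b=b_1+b_2$ with positive integers $b_1,b_2$. For one of them, $b_1$ is unexceptional for $\cF_1$ and $b_2$ is unexceptional for $\cF_2$. We obtain links $\cH_i=\cF_i(K_i)\subseteq\binom{U_i}{b_i}$, both $\kappa$-spread for $\kappa=m/(3\cdot2^\lambda b)$. Since $\sigma(F\setm K_i)=\sigma(F)-\sigma(K_i)$ for $F\supseteq K_i$, the measurement is constant on each $\cH_i$.

Let $\cH=\{H_1\cup H_2:H_1\in\cH_1,\ H_2\in\cH_2\}$. Its members have size $b$ and equal measurements. For every $S\subseteq U$,
\[
 \frac{|\cH(S)|}{|\cH|}=\frac{|\cH_1(S\cap U_1)|}{|\cH_1|}\cdot\frac{|\cH_2(S\cap U_2)|}{|\cH_2|}\le\kappa^{-|S|}.\qedhere
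\]
\end{proof}

\section{Linear Queries Over Any Abelian Group}\label{sec:general}

When we merge blocks into larger ones, the number of blocks to be chosen from a class must be preserved exactly. Two block sizes are always enough for this.

\begin{lemma}\label{lem:arith}
Let $g\ge1$ and $s\ge32g$ be integers. Then $s=u_1b_1+u_2b_2$ for some positive integers with $4g\le b_i\le64g$ and $u_i\ge s/(64g)$.
\end{lemma}
\begin{proof}
We first show that, for every positive integer $x$ with $8x^2\le s$, there are integers $y,z$ such that
\begin{equation}\label{eq:coin}
 s=xy+(x+1)z,\qquad \frac{s}{4x}\le y,z\le\frac sx.
\end{equation}
Choose $z\equiv s\pmod x$ in the interval $[s/(4x),\,s/(4x)+x)$. Then $y=(s-(x+1)z)/x$ is an integer. As $x\le s/(8x)$, we have $z<3s/(8x)$. Hence $(x+1)z<3s/4$ and $y>s/(4x)$. The upper bounds follow because $y$ and $z$ are positive.

If $s\ge128g^2$, apply \eqref{eq:coin} with $x=4g$, and take $(b_1,b_2)=(x,x+1)$ and $(u_1,u_2)=(y,z)$.

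If $s<128g^2$, take $x=\lfloor s/(32g)\rfloor$. Then $s/(64g)\le x\le s/(32g)$ and $8x^2\le s^2/(128g^2)\le s$. Now \eqref{eq:coin} gives $8g\le y,z\le64g$, so we may take $(b_1,b_2)=(y,z)$ and $(u_1,u_2)=(x,x+1)$.
\end{proof}

\begin{lemma}[Round elimination lemma]\label{lem:elim}
Let $g\ge1$ be an integer, let $\lambda\ge1$, and let $\sigma$ be a measurement on $[n]$ of width at most $\lambda g$. Suppose that $\cT$ is an $(\alpha,\rho)$-rich template, with $\alpha\ge64g$ and $\rho\ge C2^\lambda\log(2g)$. Then $\cT$ has a refinement $\cT'$ that is
\[
 \left(\frac{\alpha}{64g},\ \frac{\rho}{C2^\lambda\log(2g)}\right)\text{-rich}
\]
and on whose inputs $\sigma$ is constant.
\end{lemma}
\begin{proof}
We replace each class $(\cB,s)$ of $\cT$ by two classes. Write $s=u_1b_1+u_2b_2$ as in Lemma~\ref{lem:arith}. Split $\cB$ into two parts $\cB^{(1)},\cB^{(2)}$, each with at least $|\cB|/3\ge\rho s/3\ge2b_i$ blocks.

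Apply Lemma~\ref{lem:exact} to the measurement induced on $\cB^{(i)}$, with $b=b_i$, and then apply Lemma~\ref{lem:spread}. This produces pairwise disjoint subfamilies of $\cB^{(i)}$, each consisting of exactly $b_i$ blocks, whose unions all have the same measurement $r_i$. Let $\cB'_i$ be the family of these unions. Using $s\ge u_ib_i$ and $\log b_i\le\log(64g)\le6\log(2g)$, we get
\[
 |\cB'_i|\ge\frac{\rho s/3}{12c_0\,2^\lambda\,b_i\log b_i}\ge\frac{\rho}{C2^\lambda\log(2g)}\cdot u_i\ge u_i .
\]
The two new classes are $(\cB'_1,u_1)$ and $(\cB'_2,u_2)$. Since $u_i\ge\alpha/(64g)$, the resulting template $\cT'$ is as rich as claimed.

Choosing $u_1$ blocks from $\cB'_1$ and $u_2$ blocks from $\cB'_2$ amounts to choosing exactly $u_1b_1+u_2b_2=s$ blocks from $\cB$. Thus $\cT'$ refines $\cT$. Whichever blocks are chosen, these two classes contribute $u_1r_1+u_2r_2$ to the measurement. Summing over the classes of $\cT$ shows that $\sigma$ is constant on the inputs of $\cT'$.
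\end{proof}

In the final round, we only need inputs with no common element. This saves a logarithmic factor.

\begin{lemma}[Last round lemma]\label{lem:last}
Let $g,\lambda,\sigma$ be as in Lemma~\ref{lem:elim}, and let $\cT$ be $(\alpha,\rho)$-rich, with $\alpha\ge4g$ and $\rho>3\cdot2^\lambda$. Then some nonempty collection of inputs of $\cT$ has constant measurement and empty intersection.
\end{lemma}
\begin{proof}
For each class $(\cB_j,s_j)$, apply Lemma~\ref{lem:exact} on $\cB_j$ with $b=s_j$. The resulting family $\cH_j$ is $\kappa$-spread for some $\kappa>1$, so no block belongs to all its members. Consider the inputs formed by choosing one member from each $\cH_j$. They have the same measurement. Each index of $[n]$ lies in at most one block, and so one of these inputs avoids it.
\end{proof}

We can now prove the general tradeoff. Larger values of $\lambda$ give stronger bounds for sparser inputs.

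\begin{theorem}\label{thm:general}
Let $k,s$ be positive integers, let $\lambda\ge1$, and put $N=s^{1/k}$. Suppose that
\[
 N\ge C\qquad\text{and}\qquad n/s\ge(C2^\lambda)^k(\log N)^{k-1}.
\]
Then every $k$-round additive protocol $\Pi$ for $\elemx_{n,s}$ has $\bits(\Pi)>\lambda kN/C$.
\end{theorem}
\begin{proof}
Suppose that $\bits(\Pi)\le\lambda kN/C$. By inserting constant measurements, which have width zero, we may assume that all leaves have depth $k$.

Let $v_1,\ldots,v_i$, with $i\le k$, be the first $i$ nodes visited by some input. Let $w_j$ be the width at $v_j$, and put $g_j=\lfloor w_j/\lambda\rfloor+1$, so that $w_j\le\lambda g_j$. Define
\[
 \alpha_i:=\frac{s}{\prod_{j\le i}64g_j},\qquad
 \rho_i:=\frac{n/s}{\prod_{j\le i}C2^\lambda\log(2g_j)},
\]
with $\alpha_0=s$ and $\rho_0=n/s$. We claim that
\begin{equation}\label{eq:budget}
 \alpha_i\ge1\quad(i\le k),\qquad\qquad\rho_i\ge C2^\lambda\quad(i\le k-1).
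\end{equation}
To see this, set $g_j=1$ for $i<j\le k$. Then $\sum_{j\le k}g_j\le kN/C+k\le2kN/C$. The AM-GM inequality gives
\[
 \prod_{j\le i}64g_j\le(128N/C)^k\le s,
\]
which is the first claim. The second is immediate for $i=0$. For $1\le i\le k-1$, the average of $g_1,\ldots,g_{k-1}$ is at most $4N/C$. By AM-GM and the concavity of the logarithm,
\[
 \prod_{j\le i}\log(2g_j)\le\big(\log(8N/C)\big)^{k-1}\le(\log N)^{k-1}.
\]
The hypothesis on $n/s$ now gives $\rho_i\ge(C2^\lambda)^{k-i}\ge C2^\lambda$, proving \eqref{eq:budget}.

Next we construct a path $v_1,\ldots,v_k$ and templates $\cT_0,\ldots,\cT_{k-1}$ such that $\cT_{i-1}$ is $(\alpha_{i-1},\rho_{i-1})$-rich, and all its inputs have size $s$ and reach $v_i$. Let $v_1$ be the root. Let $\cT_0$ have a single class, consisting of the $n$ singletons, of which $s$ are to be chosen.

Given $\cT_{i-1}$ and $v_i$ with $i<k$, the path $v_1,\ldots,v_i$ is followed by some input, so \eqref{eq:budget} applies. It shows that $\alpha_{i-1}\ge64g_i$ and $\rho_{i-1}\ge C2^\lambda\log(2g_i)$. Lemma~\ref{lem:elim} yields an $(\alpha_i,\rho_i)$-rich refinement $\cT_i$ on which the measurement at $v_i$ is constant. All inputs of $\cT_i$ therefore move to the same child of $v_i$, which we call $v_{i+1}$.

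At $v_k$, \eqref{eq:budget} gives $\alpha_{k-1}\ge64g_k$ and $\rho_{k-1}>3\cdot2^\lambda$. By Lemma~\ref{lem:last}, a single leaf is reached by a collection of $s$-element inputs with empty intersection. The output at that leaf is wrong for at least one of them, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Take $\lambda=\log(n/s)/(2k)$. The hypotheses give $N\ge C$ and $2^\lambda\ge C\log N\ge2$. Hence $(C2^\lambda\log N)^k\le2^{2\lambda k}=n/s$. Theorem~\ref{thm:general} bounds the bit cost below by $s^{1/k}\log(n/s)/(2C)$.
\end{proof}

\section{Linear Queries Over the Integers and Modulo \texorpdfstring{$q$}{q}}\label{sec:apps}

For the original problem we are free to choose $s$, and we make it as large as Theorem~\ref{thm:general} permits.

\begin{lemma}\label{lem:choose}
Let $1\le k\le\log n$, let $q\ge2$, and put $\nu=n^{1/k}$. Every $k$-round additive protocol $\Pi$ for $\elemx^{(q)}_n$ satisfies
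\[
 \bits(\Pi)\ge\frac{k\nu}{4C^2(\log\nu)^{1-1/k}}.
\]
\end{lemma}
\begin{proof}
Put $N_0=\nu/\big(2C(\log\nu)^{1-1/k}\big)$. Our goal is to show that $\bits(\Pi)\ge kN_0/(2C)$.

Suppose first that $N_0\ge2C$. One of $\lfloor N_0^k\rfloor$ and $\lfloor N_0^k\rfloor-1$ is not divisible by $q$; call it $s$. Then $\Pi$ solves $\elemx_{n,s}$. Since $N_0^k/2\le s\le N_0^k$, the number $N=s^{1/k}$ satisfies $C\le N_0/2\le N\le\nu$. Moreover,
\[
 s\,(2C)^k(\log N)^{k-1}\le N_0^k\,(2C)^k(\log\nu)^{k-1}=n.
\]
Theorem~\ref{thm:general}, with $\lambda=1$, gives $\bits(\Pi)>kN/C\ge kN_0/(2C)$.

Now suppose that $N_0<2C$. The $n$ singletons satisfy the promise and must reach distinct leaves. A walk from the root that always picks a uniformly random child arrives at each of these leaves with probability at least $2^{-\bits(\Pi)}$. Hence $\bits(\Pi)\ge\log n\ge k>kN_0/(2C)$.
\end{proof}

\begin{theorem}[Restatement of Theorems~\ref{thm:int} and~\ref{thm:zq}]
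For $1\le k\le\log n$, $B\ge1$, and $q\ge2$,
\begin{align*}
 \LQ^k_{\ZZ_{[-B,B]}}(\elemx_n)&\ge\frac{k\,n^{1/k}}{4C^2(\log n^{1/k})^{1-1/k}\log(nB+1)},\\
 \LQ^k_{\ZZ_q}(\elemx^{(q)}_n)&\ge\frac{k\,n^{1/k}}{4C^2(\log n^{1/k})^{1-1/k}\log q}.
\end{align*}
\end{theorem}
\begin{proof}
A protocol for $\elemx_n$ also solves $\elemx^{(2)}_n$. Both bounds therefore follow from Lemma~\ref{lem:choose} and \eqref{eq:bits}.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

We first give an LQP whose cost is governed by $|Z|$. It complements Theorem~\ref{thm:sparse} and serves as a subroutine in the communication protocol.

\subsection{A \texorpdfstring{$k$}{k}-round LQP for Sparse Inputs}

The following is a variant of the standard probabilistic construction of selective families~\cite{CMS01}.

\begin{lemma}\label{lem:select}
For every integer $h\ge1$, there is a family $\cS$ of $O(h\log n)$ subsets of $[n]$ such that, for each nonempty $Z\subseteq[n]$, some $T\in\cS$ satisfies $1\le|Z\cap T|\le\max\{1,|Z|/h\}$.
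\end{lemma}
\begin{proof}
Fix $W\subseteq[n]$ of size $t\in[2h]$, and let $f\colon[n]\to[32h]$ be uniformly random. Reveal the values of $f$ on $W$ one at a time. Each repeats an earlier value with conditional probability at most $1/16$. If $|f(W)|\le t/2$, there are at least $t/2$ repeats. This has probability at most $2^t16^{-t/2}=2^{-t}$.

Draw $\ell=\lceil\log n\rceil+2$ such functions independently. Since $\sum_{t\ge1}n^t2^{-\ell t}<1$, we can fix them so that every $W$ with $1\le|W|\le2h$ has $|f(W)|>|W|/2$ for at least one of them. Let $\cS$ consist of all fibers of these functions.

If $|Z|\le2h$, take $W=Z$. Then some fiber contains exactly one element of $Z$. Otherwise, take $W\subseteq Z$ of size $2h$. Then $Z$ meets more than $h$ fibers of one function, and one of these contains at most $|Z|/h$ elements of $Z$.
\end{proof}

\begin{proposition}\label{prop:sparse-ub}
Let $h,k\ge1$ be integers. Under the promise $1\le|Z|\le h^k$, there is a $k$-round $\ZZ_{[-n,n]}$-LQP for $\elemx_n$ of cost $O(kh\log n)$. Under the promise $1\le|X\setm Y|\le h^k$, there is a $k$-round protocol for $\urs_n$ using $O(kh\log^2n)$ bits, in which either player may speak first.
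\end{proposition}
\begin{proof}
Take $\cS$ from Lemma~\ref{lem:select}, and let $U_0=[n]$. In round $i$, query $|Z\cap U_{i-1}\cap T|$ for every $T\in\cS$. Select a set $T_i$ with the smallest positive answer, and put $U_i=U_{i-1}\cap T_i$. By induction, $1\le|Z\cap U_i|\le h^{k-i}$. In round $k$, also query the sum of the elements of $Z\cap U_{k-1}\cap T$ for every $T\in\cS$. The sum for $T_k$ is the unique element of $Z\cap U_k$. In all, there are $(k+1)|\cS|$ queries.

For the communication protocol, let $Z=X\setm Y$. The sender of message $i$ names $T_{i-1}$, if $i>1$, and evaluates the queries of round $i$ on their own set. Each value takes $O(\log n)$ bits. The recipient evaluates the same queries on the other set and subtracts. As $Y\subseteq X$, this gives the answers for $Z$. The recipient thus learns $T_i$ and can send the next message, or produce the output if $i=k$.
\end{proof}

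\subsection{A \texorpdfstring{$k$}{k}-round Communication Protocol for \texorpdfstring{$\urs$}{UR}}

Let $I$ be a set of size $m\ge1$. An ordering of $I$ \emph{balances} $W\subseteq I$ if each of its prefixes $P$ satisfies
\[
 \left|\,|W\cap P|-\frac{|W|}{m}\,|P|\,\right|\le\sqrt{2m}.
\]

\begin{lemma}\label{lem:balance}
There is a list of $m+1$ orderings of $I$ such that every $W\subseteq I$ is balanced by at least one of them.
\end{lemma}
\begin{proof}
Fix $W$ and take a uniformly random ordering. Let $P_j$ be its prefix of length $j$, and put $S_j=|W\cap P_j|-j|W|/m$. For $j<m$, the conditional expectation of $S_{j+1}$ given the first $j$ elements is $S_j-S_j/(m-j)$. Hence $M_j=S_j/(m-j)$, for $0\le j<m$, is a martingale with mean zero.

The hypergeometric variance bound gives $\operatorname{Var}S_j\le j/4$, so $\operatorname{Var}M_{\lfloor m/2\rfloor}\le(m/8)/(m/2)^2=1/(2m)$. By Kolmogorov's maximal inequality for martingales,
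\[
 \Pr\Big[\max_{j\le m/2}|S_j|>\sqrt{2m}\Big]\le\Pr\Big[\max_{j\le m/2}|M_j|>\sqrt{2/m}\Big]\le\frac14.
\]
Since $S_m=0$, reversing the ordering gives the same bound for $j>m/2$. Thus $W$ is balanced with probability at least $1/2$. Among $m+1$ independent orderings, the expected number of sets $W$ balanced by none is at most $2^m2^{-(m+1)}<1$.
\end{proof}

\begin{theorem}[Restatement of Theorem~\ref{thm:comm}]
For every $k\ge2$, $\urs_n$ has a $k$-round protocol using $O(k\,n^{1/(2k-1)}\log^2n)$ bits.
\end{theorem}
\begin{proof}
Put $h=\lceil n^{1/(2k-1)}\rceil$, $m=h^{2k-2}$, and $\Delta=\sqrt{2m}$. Since $n\le hm$, the players can fix in advance a partition of $[n]$ into at most $h$ nonempty intervals, each of size at most $m$. For each interval they also fix a list as in Lemma~\ref{lem:balance}. They then run Algorithm~\ref{alg:comm}.

\begin{algorithm}[ht]
\caption{Outline of the communication protocol on inputs $Y\subsetneq X$}\label{alg:comm}
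\begin{algorithmic}[1]
\State For each interval $I$, Bob sends $|Y\cap I|$ and the index of an ordering of $I$ that balances $Y\cap I$.
\State Alice picks an interval $I$ with $|X\cap I|>|Y\cap I|$. Let $P_j$ be the prefix of length $j$ in Bob's ordering of $I$.
\State She computes $e(j):=|X\cap P_j|-j\,|Y\cap I|/|I|$ for $0\le j\le|I|$.
\State She sets $P:=P_j$ for the least $j$ with $e(j)>\Delta$, or $P:=I$ if there is no such $j$.
\State The players run the $(k-1)$-round protocol of Proposition~\ref{prop:sparse-ub}, with parameter $4h$, on $X\cap P$ and $Y\cap P$. Alice speaks first, and prepends $I$ and $|P|$ to her first message.
\end{algorithmic}
\end{algorithm}

A suitable interval $I$ exists because $Y\subsetneq X$. Let $d(j)=|(X\setm Y)\cap P_j|$. As $Y\subseteq X$, we have $d(j)=|X\cap P_j|-|Y\cap P_j|$. Bob's choice of ordering therefore guarantees that $|d(j)-e(j)|\le\Delta$ for all $j$.

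Suppose that Alice finds a least $j$ with $e(j)>\Delta$. Then $j\ge1$ and $d(j)>0$, while
\[
 d(j)\le d(j-1)+1\le e(j-1)+\Delta+1\le2\Delta+1.
\]
If she finds none, then $1\le d(|I|)=e(|I|)\le\Delta$. In either case,
\[
 1\le|(X\setm Y)\cap P|\le2\Delta+1\le4h^{k-1}\le(4h)^{k-1}.
\]
The promise of Proposition~\ref{prop:sparse-ub} holds, so the output lies in $X\setm Y$.

There are $k$ messages. The first has $O(h\log n)$ bits, and the others have $O(kh\log^2n)$ bits in total. Finally, $h\le2n^{1/(2k-1)}$.
\end{proof}

If Alice is required to speak first, the players can exchange roles by working with the pair $[n]\setm X\subsetneq[n]\setm Y$, which has the same difference.

\end{document}
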